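\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\def\qed{\hfill \rule{4pt}{7pt}}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\lin}{\operatorname{lin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title{\bf On Box-Mengerian Hypergraphs and Box-Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a $\{0,1\}$-matrix. The theory of perfect graphs shows that the packing system $Ax\le\one$, $x\ge\zero$ is totally dual integral (TDI) as soon as its polyhedron is integral. The corresponding statement for the covering system $Ax\ge\one$, $x\ge\zero$ is false. In this paper we prove that it becomes true under one more condition on the polyhedron: its vertices remain half-integral when the variables of any one row are fixed at half-integral values. It follows that a hypergraph is box-Mengerian if and only if it is box-$\frac1k$-integral for all $k$, an equivalence previously established for binary clutters. We also show that the ESP property of Ding, Zang, and Zhao characterizes box-perfect graphs, and that its covering version characterizes box-Mengerian hypergraphs, once the family to be partitioned may be repeated an odd number of times.
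\end{abstract}

\section{Introduction}

Let $Ax\ge b$ be a rational system. It is {\it totally dual integral} (TDI) if the dual of $\min\{w^Tx: Ax\ge b\}$ has an integral optimal solution whenever $w$ is integral and the minimum is finite. It is {\it box-TDI} if it is TDI and stays so when rational lower and upper bounds are imposed on any of the variables. By a theorem of Edmonds and Giles \cite{EG}, a TDI system with integral $b$ defines an integral polyhedron. It is a basic problem to find out when the converse holds, since a statement about vertices then turns into a combinatorial min-max theorem.

For packing systems the converse always holds. Fulkerson \cite{F} and Lov\'asz \cite{L} showed that, for a $\{0,1\}$-matrix $A$, the system $Ax\le\one$, $x\ge\zero$ is TDI if its polyhedron is integral. When $A$ is the clique-vertex incidence matrix of a graph $G$, this happens exactly if $G$ is perfect. Following Cameron and Edmonds \cite{C}, $G$ is {\it box-perfect} if this system is box-TDI.

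The next two theorems show that box-perfectness can be read off the polytope. A polyhedron is {\it box-TDI} if some box-TDI system describes it. A vector $x$ is {\it $\frac1k$-integral} if $kx$ is integral. A polyhedron $P$ is {\it box-$\frac1k$-integral} if all vertices of $\{x\in P: l\le x\le u\}$ are $\frac1k$-integral whenever $l$ and $u$ are. For a face $F$, let $\lin(F)$ be the linear space spanned by the differences of points of $F$.

\begin{theorem}[Cook \cite{Cook}]\label{thm:cook}
Every TDI system that describes a box-TDI polyhedron is box-TDI.
\end{theorem}

\begin{theorem}[Chervet, Grappe, and Robert \cite{CGR}]\label{thm:cgr}
The following are equivalent for any integral polyhedron $P$. \\
\indent (1) $P$ is box-TDI; \\
\indent (2) $P$ is box-$\frac1k$-integral for every integer $k\ge1$; \\
\indent (3) for every face $F$ of $P$, the columns of some totally unimodular matrix form a basis of $\lin(F)$.
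\end{theorem}

Covering systems behave differently. Let $H=(V,\mathcal E)$ be a hypergraph, all of whose edges are nonempty. Let $A_H$ be its edge-vertex incidence matrix and let
\[
P_H=\{x: A_Hx\ge\one,\ x\ge\zero\}.
\]
We call $H$ {\it ideal} if $P_H$ is integral, {\it Mengerian} if the system $A_Hx\ge\one$, $x\ge\zero$ is TDI, and {\it box-Mengerian} if this system is box-TDI. Mengerian hypergraphs are also said to have the {\it max-flow min-cut property}. We call $H$ {\it box-$\frac1k$-integral} if $P_H$ is.

The hypergraph $Q_6$, whose vertices are the edges of $K_4$ and whose edges are the triangles of $K_4$, is ideal but not Mengerian. Seymour \cite{Sey} proved that a binary clutter is Mengerian if and only if it has no $Q_6$ minor. For general hypergraphs the gap between ideal and Mengerian is much less well understood; it is the subject of the conjecture of Conforti and Cornu\'ejols \cite{CC}. The box versions of these properties are also completely understood in the binary case. (We refer to \cite{GL} for binary clutters, minors, and the clutter $Q_7$, none of which is used in our proofs.)

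\begin{theorem}[Gerards and Laurent \cite{GL}; Chen, Ding, and Zang \cite{CDZ}]\label{thm:binary}
The following are equivalent for any binary clutter $H$. \\
\indent (1) $H$ has no $Q_6$ minor and no $Q_7$ minor; \\
\indent (2) $H$ is box-$\frac1k$-integral for some integer $k\ge2$; \\
\indent (3) $H$ is box-$\frac1k$-integral for every integer $k\ge1$; \\
\indent (4) $H$ is box-Mengerian.
\end{theorem}

Chervet, Grappe, and Robert \cite{CGR} observed that an arbitrary hypergraph is box-Mengerian if and only if it satisfies (3) {\it and is Mengerian}. They used this, together with Seymour's theorem, to explain the equivalence of (3) and (4) for binary clutters. Our main result shows that the Mengerian property comes for free, in every hypergraph, and from much less than (3).

For a polyhedron $P\subseteq\mathbb R^V$, a set $U\subseteq V$, and a vector $a\in\mathbb Q^U$, let
\[
P(U,a)=\{x\in P: x_v=a_v\mbox{ for all }v\in U\}.
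\]
We call $H$ {\it locally $\frac1k$-integral} if all vertices of $P_H(E,a)$ are $\frac1k$-integral, for every edge $E$ and every $\frac1k$-integral $a\in\mathbb Q^E$. Box-$\frac1k$-integral hypergraphs clearly have this property.

\begin{theorem}\label{thm:main}
Let $H$ be an ideal hypergraph that is locally $\frac1k$-integral for some integer $k\ge2$. Then $H$ is Mengerian. Moreover, for every $w\in\Z_+^V$, the dual of $\min\{w^Tx:x\in P_H\}$ has an integral optimal solution in which the edges used have linearly independent incidence vectors.
\end{theorem}

In particular, every ideal box-$\frac12$-integral hypergraph has the max-flow min-cut property. So the Conforti--Cornu\'ejols conjecture holds for these hypergraphs, in a strong form. We also obtain a description of box-Mengerian hypergraphs that makes no reference to dual programs.

\begin{corollary}\label{cor:box}
The following are equivalent for any hypergraph $H$. \\
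\indent (1) $H$ is box-Mengerian; \\
\indent (2) $P_H$ is an integral box-TDI polyhedron; \\
\indent (3) $H$ is box-$\frac1k$-integral for every integer $k\ge1$.
\end{corollary}

The main combinatorial tool for box-TDI systems is the ESP property. It goes back to Ding and Zang \cite{DZ}, and was developed for hypergraphs by Chen, Chen, and Zang \cite{CCZ} and for graphs by Ding, Zang, and Zhao \cite{DZZ}. For a multiset $\Lambda$ of subsets of $V$, let $d_\Lambda(v)$ count the members containing $v$. An {\it equitable subpartition} of a multiset $\Lambda$ of cliques of a graph is a pair $(\Lambda_1,\Lambda_2)$ of multisets of cliques with
\[
|\Lambda_1|+|\Lambda_2|\le|\Lambda|,\qquad d_{\Lambda_1}+d_{\Lambda_2}\ge d_\Lambda,\qquad d_{\Lambda_1},d_{\Lambda_2}\ge\lfloor d_\Lambda/2\rfloor.
\]
An {\it equitable subpartition} of a multiset $\Lambda$ of edges of a hypergraph is a pair $(\Lambda_1,\Lambda_2)$ of multisets of edges with
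\[
|\Lambda_1|+|\Lambda_2|\ge|\Lambda|,\qquad d_{\Lambda_1}+d_{\Lambda_2}\le d_\Lambda,\qquad d_{\Lambda_1},d_{\Lambda_2}\le\lceil d_\Lambda/2\rceil.
\]
The graph or hypergraph is {\it ESP} if every $\Lambda$ has such a pair. ESP graphs are box-perfect \cite{DZZ}, and ESP hypergraphs are box-Mengerian \cite{CCZ}.

Ding, Zang, and Zhao conjectured that every box-perfect graph is ESP. (Their conjecture also proposed a list of forbidden induced subgraphs, and that part was refuted in \cite{CGR}.) Lancini and Pisanu \cite{LP} recently showed that the analogous statement fails for general box-TDI polyhedra. We prove that a small change makes the condition both necessary and sufficient. Let $t\Lambda$ be the multiset obtained by repeating each member of $\Lambda$ exactly $t$ times.

\begin{theorem}\label{thm:esp}
(1) A perfect graph is box-perfect if and only if, for every multiset $\Lambda$ of cliques, $t\Lambda$ has an equitable subpartition for some odd $t$. \\
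\indent (2) An ideal hypergraph is box-Mengerian if and only if, for every multiset $\Lambda$ of edges, $t\Lambda$ has an equitable subpartition for some odd $t$. \\
\indent In both cases, if the condition holds then it holds with every odd $t\ge|V|$.
\end{theorem}

The conjecture of Ding, Zang, and Zhao says that $t=1$ is always possible in (1). We have not been able to prove or disprove this, and it remains open.

Theorem \ref{thm:main} is proved in the next section. In Section 3 we derive Corollary \ref{cor:box} and examine the hypotheses. In Section 4 we extend the main result to systems that mix packing and covering constraints, and in Section 5 we prove Theorem \ref{thm:esp}.

\section{Fixing the variables of an edge}

Our plan is to subtract from the weight vector the largest multiple of an edge that does no harm, and to repeat. This is the familiar way of decomposing weights in a perfect graph (see Fulkerson \cite{F} and Seb\H o \cite{Sebo}). There the multiple is automatically an integer, because a clique meets a stable set at most once. An edge can meet a cover many times, so in our setting the multiple is a priori a fraction. The purpose of the lemma below is to rule this out.

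We write $\chi^U$ for the incidence vector of $U$, and $x(U)$ for $\sum_{v\in U}x_v$. At no extra cost we work over an arbitrary ring $\A$ with $\Z\subseteq\A\subseteq\mathbb Q$. Let $k\ge2$ be an integer. We call a set $U\subseteq V$ {\it $(k,\A)$-good} for a polyhedron $P$ if $kx\in\A^V$ holds for every vertex $x$ of every $P(U,a)$ with $a$ being $\frac1k$-integral. Thus $H$ is locally $\frac1k$-integral precisely when all its edges are $(k,\Z)$-good for $P_H$.

\begin{lemma}\label{lem:key}
Let $P\subseteq\mathbb R_+^V$ be a polyhedron and let $U$ be $(k,\A)$-good for $P$. Let $w\in\A^V$, let $\lambda$ be a real number, and let $w'=w-\lambda\chi^U$. Suppose the points of $P$ that minimize $w'^Tx$ include \\
\indent (i) a $\{0,1\}$-vector $z$ with $z(U)\ge2$, and \\
\indent (ii) for each $v\in U$, a $\{0,1\}$-vector $z^v$ whose only nonzero coordinate in $U$ is $v$. \\
Then $\lambda\in\A$.
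\end{lemma}

\vspace{-2mm}
\noindent{\bf Proof.} Let $m$ be the minimum of $w'^Tx$ over $P$. Put $T=\{v\in U:z_v=1\}$ and $s=|T|-1\ge1$, and fix $u\in T$. We have $w^Tz^u=m+\lambda$ and $w^Tz=m+(s+1)\lambda$. Both numbers are in $\A$, so

\noindent(1) \ $m+\lambda\in\A$ \ and \ $s\lambda\in\A$.

Consider the point
\[
x=\frac1k\Big(\frac{s-1}{s}\,z+\frac1s\sum_{v\in T}z^v+(k-2)z^u\Big).
\]
The coefficients inside the parentheses are nonnegative and add up to $\frac{s-1}s+\frac{s+1}s+k-2=k$. Hence $x\in P$ and $w'^Tx=m$. On $U$, the vector $kx$ agrees with $\chi^T+(k-2)\chi^{\{u\}}$. Therefore, if $a$ denotes the restriction of $x$ to $U$, then

\noindent(2) \ $a$ is $\frac1k$-integral \ and \ $k\,a(U)=s+k-1$.

Since $x\in P(U,a)\subseteq P$, the minimum of $w'$ over $P(U,a)$ is $m$. This polyhedron lies in $\mathbb R_+^V$, so the minimum is attained at a vertex $x'$. By (2),
\[
w^T(kx')=km+\lambda(s+k-1)=k(m+\lambda)+(s-1)\lambda .
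\]
The left side is in $\A$ because $U$ is good. Now (1) gives $(s-1)\lambda\in\A$, and hence $\lambda=s\lambda-(s-1)\lambda\in\A$. \qed

\medskip
A {\it cover} of $H$ is a subset of $V$ that meets every edge; it need not be minimal. For a real vector $w\ge\zero$, let $\tau(w)$ be the least value of $w(S)$ over all covers $S$, and call the covers that attain it {\it $w$-minimum}. A {\it $w$-packing} is a vector $y\in\mathbb R_+^{\mathcal E}$ with $y^TA_H\le w^T$, and its {\it size} is $y^T\one$.

If $H$ is ideal, then $\tau(w)$ is the minimum of $w^Tx$ over $P_H$, and so it is also the largest size of a $w$-packing. Complementary slackness then gives the following fact.

\smallskip
\noindent($*$) \ If $y$ is a $w$-packing of size $\tau(w)$ and $y_E>0$, then $|S\cap E|=1$ for every $w$-minimum cover $S$.
\smallskip

Theorem \ref{thm:main} is the case $\A=\Z$ of the next result.

\begin{theorem}\label{thm:ring}
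Let $H$ be ideal and let every edge be $(k,\A)$-good for $P_H$. Then for every nonnegative $w\in\A^V$ there is a $w$-packing $y\in\A^{\mathcal E}$ of size $\tau(w)$ such that the vectors $\chi^E$ with $y_E>0$ are linearly independent.
\end{theorem}

\vspace{-2mm}
\noindent{\bf Proof.} Suppose not. Choose a counterexample $w$ with as many $w$-minimum covers as possible and, subject to this, with as few nonzero coordinates as possible. Write $\tau=\tau(w)$. Then $\tau>0$, since otherwise $y=\zero$ would do. Fix a $w$-minimum cover $S_0$.

\noindent(1) \ Every vertex $v$ belongs to some $w$-minimum cover $S_v$.

Assume that $v$ does not. Let $\lambda$ be the least value of $w(S)-\tau$ over all covers $S$ containing $v$. Then $\lambda\in\A$ and $\lambda>0$, and the cover $S_0\cup\{v\}$ shows that $\lambda\le w_v$. So $w'=w-\lambda\chi^{\{v\}}$ is nonnegative, and $\tau(w')=\tau$. All $w$-minimum covers are $w'$-minimum, and so is some cover containing $v$. By the choice of $w$, the theorem holds for $w'$. The packing it provides serves for $w$ as well, a contradiction. This proves (1).

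Take a real $w$-packing of size $\tau$ and an edge $E$ on which it is positive. Then $w_v>0$ for all $v\in E$. By ($*$),

\noindent(2) \ $|S\cap E|=1$ for every $w$-minimum cover $S$. In particular, $S_v\cap E=\{v\}$ for all $v\in E$.

We claim that

\noindent(3) \ $|E|\ge2$.

Assume that $E=\{v\}$, and let $w'=w-w_v\chi^E$. Every cover contains $v$. So $\tau(w')=\tau-w_v$, and $w'$ has the same minimum covers as $w$ but fewer nonzero coordinates. Hence the theorem provides a packing $y'$ for $w'$. No edge used by $y'$ contains $v$, as $w'_v=0$. Assigning the value $w_v$ to $E$ therefore extends $y'$ to a packing as required for $w$. This contradiction proves (3).

By (3), some cover, for instance $V$, meets $E$ at least twice. Define
\[
\lambda=\min\Big\{\frac{w(S)-\tau}{|S\cap E|-1}: S\mbox{ is a cover with }|S\cap E|\ge2\Big\},
\]
let $S^*$ attain this minimum, and let $w'=w-\lambda\chi^E$. By (2), $\lambda>0$. For each $v\in E$, choose $u\in E-\{v\}$; then the cover $S_u\cup\{v\}$ shows that $\lambda\le w_v$. So $w'\ge\zero$.

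Every cover $S$ satisfies $w(S)\ge\tau+\lambda(|S\cap E|-1)$, that is, $w'(S)\ge\tau-\lambda$. Equality holds for $S^*$ and, by (2), for all $w$-minimum covers. Thus

\noindent(4) \ $\tau(w')=\tau-\lambda$, and the $w'$-minimum covers include $S^*$ and all $w$-minimum covers.

Since $H$ is ideal, the incidence vectors of these covers minimize $w'^Tx$ over $P_H$. We may therefore apply Lemma \ref{lem:key} with $U=E$, $z=\chi^{S^*}$, and $z^v=\chi^{S_v}$. We conclude that $\lambda\in\A$, and so $w'\in\A^V$.

As $S^*$ is not $w$-minimum, (4) and the choice of $w$ imply that the theorem provides a packing $y'$ for $w'$. By ($*$) and (4), every edge used by $y'$ meets each of $S^*$ and $S_0$ exactly once. So $\chi^{S^*}-\chi^{S_0}$ is orthogonal to the incidence vectors of these edges, while it is not orthogonal to $\chi^E$. Hence $\chi^E$ is not in their span.

Assigning the value $\lambda$ to $E$ now extends $y'$ to a $w$-packing with entries in $\A$, of size $\tau$, whose edges are linearly independent. This final contradiction proves the theorem. \qed

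\medskip
\noindent{\bf Remark.} For $k=2$, the proof uses $P_H(E,a)$ only for $a=\frac12\chi^T$ with $T\subseteq E$ and $|T|\ge3$ (when $|T|=2$, step (1) of Lemma \ref{lem:key} already gives $\lambda\in\A$). So in every ideal hypergraph that is not Mengerian, one of these particular polyhedra has a vertex that is not half-integral.

Taking $\A=\Z[\frac12]$, we see that an ideal hypergraph has optimal dyadic packings for all integral $w\ge\zero$ provided that the vertices of these polyhedra are dyadic. Seymour's dyadic conjecture asserts this conclusion for all ideal hypergraphs; see Guenin and Tun\c cel \cite{GT}, who prove it when minimal edges and minimal covers meet in at most three vertices.

\section{Box-Mengerian hypergraphs}

\noindent{\bf Proof of Corollary \ref{cor:box}.} Implication (1) $\Rightarrow$ (2) follows from the theorem of Edmonds and Giles, and (2) $\Rightarrow$ (3) is part of Theorem \ref{thm:cgr}.

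Suppose (3) holds. Every vertex of $P_H$ or of $P_H(E,a)$ is a vertex of the intersection of $P_H$ with a suitable box. So the case $k=1$ shows that $H$ is ideal, and the case $k=2$ shows that $H$ is locally $\frac12$-integral. By Theorem \ref{thm:main}, the system $A_Hx\ge\one$, $x\ge\zero$ is TDI. By Theorem \ref{thm:cgr}, the polyhedron $P_H$ is box-TDI. Now (1) follows from Theorem \ref{thm:cook}. \qed

\medskip
Theorem \ref{thm:main} also applies to hypergraphs that are not box-Mengerian, as the next corollary and Example 1 show.

\begin{corollary}\label{cor:tu}
Let $H$ be ideal. Suppose that, for every edge $E$, deleting the columns indexed by $E$ from $A_H$ leaves a totally unimodular matrix. Then $H$ is Mengerian.
\end{corollary}

\vspace{-2mm}
\noindent{\bf Proof.} If $a$ is half-integral, then the free variables of $P_H(E,a)$ are subject to a system with a totally unimodular matrix and a half-integral right-hand side. By the Hoffman--Kruskal theorem (see \cite{Sch}), $H$ is locally $\frac12$-integral. \qed

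\medskip
\noindent{\bf Example 1.} Let $H$ have the edges $\{0,1,2,3\}$ and $\{0,i,i'\}$ for $i=1,2,3$. Every edge contains $0$, and deleting this column leaves a totally unimodular matrix. It follows easily that $H$ is ideal, and Corollary \ref{cor:tu} applies. However, fixing $x_{1'}=x_{2'}=x_{3'}=\frac12$ creates a vertex with $x_0=x_1=x_2=x_3=\frac14$. So $H$ is not box-$\frac12$-integral.

\medskip
The remaining examples show that the hypotheses of Theorem \ref{thm:main} cannot be dropped.

\medskip
\noindent{\bf Example 2.} The triangle $K_3$ is box-$\frac12$-integral, since all proper submatrices of its incidence matrix are totally unimodular and the three equations $x_i+x_j=1$ have a half-integral solution. It is neither ideal nor Mengerian.

\medskip
\noindent{\bf Example 3.} Every ideal hypergraph is locally $1$-integral, because minors of ideal hypergraphs are ideal. So $Q_6$ shows that $k=1$ cannot be allowed. To see how $Q_6$ fails for $k=2$, fix the variables of one triangle at $\frac12$. The other three variables must satisfy $x_i+x_j\ge\frac12$, which creates a vertex where they all equal $\frac14$.

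\medskip
\noindent{\bf Example 4.} It matters that the right-hand side is $\one$. Consider the system
\[
x_i+x_4\ge2\quad(i=1,2,3),\qquad x_1+x_2+x_3+x_4\ge4,\qquad x\ge\zero,
\]
whose matrix is the one used in \cite{LP}. All its proper submatrices are totally unimodular, and the four rows are simultaneously tight only at $x=\one$. So the polyhedron is box-$\frac1k$-integral for all $k$. Yet for $w=(1,1,1,2)^T$ the only optimal dual solution gives each of the four rows the value $\frac12$.

\section{Mixed packing and covering systems}

A {\it literal} is an expression $x_v$ or $1-x_v$. Consider a sum of one or more literals on distinct variables. Requiring it to be at least $1$ is a {\it covering constraint}, and requiring it to be at most $1$ is a {\it packing constraint}. The next theorem treats both kinds together. It asks nothing of the packing constraints, in agreement with the theorem of Fulkerson and Lov\'asz.

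\begin{theorem}\label{thm:mixed}
Consider a system that consists of covering constraints, packing constraints, and the bounds $\zero\le x\le\one$. Suppose its polytope $P$ is integral and full-dimensional. Suppose also that, for some $k\ge2$, the variables of each covering constraint form a $(k,\Z)$-good set for $P$. Then the system is TDI. In particular, if $P$ is integral, full-dimensional, and box-TDI, then the system is box-TDI.
\end{theorem}

\vspace{-2mm}
\noindent{\bf Proof.} Write all inequalities in the form $a^Tx\ge\beta$. Let $w$ be integral, let $\mu$ be the minimum of $w^Tx$ over $P$, and let $F$ be the face on which it is attained. We find an integral optimal dual solution by induction on the number of vertices of $P$ outside $F$.

If $F=P$ then $w=\zero$, as $P$ is full-dimensional, and there is nothing to prove. Otherwise some inequality $a^Tx\ge\beta$ of the system is tight on $F$. We choose it to be a bound if possible. It is not tight on all of $P$, so we can define
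\[
\lambda=\min\Big\{\frac{w^Tz-\mu}{a^Tz-\beta}: z\mbox{ is a vertex of }P\mbox{ with }a^Tz>\beta\Big\}>0.
\]
Let $z$ attain this minimum and let $w'=w-\lambda a$. The minimum of $w'^Tx$ over $P$ is $\mu-\lambda\beta$, and it is attained on $F$ and at $z\notin F$.

If $\lambda$ is an integer, then induction gives an integral optimal dual solution for $w'$. Adding $\lambda$ to the multiplier of the chosen inequality turns it into one for $w$. So it remains to show that $\lambda\in\Z$.

If the inequality is a bound or a packing constraint, then $a^Tz-\beta=1$ and we are done. Otherwise it is a covering constraint, and no bound is tight on $F$. Replacing some variables $x_v$ by $1-x_v$, which affects neither the hypotheses nor $\lambda$, we may assume that it reads $x(U)\ge1$. For each $v\in U$, some vertex $z^v$ of $F$ has its $v$th coordinate equal to $1$. Its other coordinates in $U$ vanish, because the constraint is tight on $F$. Since $z(U)\ge2$, Lemma \ref{lem:key} gives $\lambda\in\Z$.

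The last assertion follows from Theorems \ref{thm:cook} and \ref{thm:cgr}. \qed

\medskip
Full-dimensionality is needed here. Impose both $x(E)\ge1$ and $x(E)\le1$ for the four edges $E$ of $Q_6$. The resulting polytope is the convex hull of the three perfect matchings of $K_4$, and all other hypotheses hold. But for $w=\one$, each edge must receive the net multiplier $\frac12$.

\section{The ESP property}

We begin with a criterion that involves only optimal values. In this section, $P$ is either the polytope defined by the clique system of a perfect graph $G$, or the polyhedron $P_H$ of an ideal hypergraph $H$. In the first case a {\it solution} is a stable set, and $f(w)$ is the largest weight of a solution. In the second case a {\it solution} is a cover, and $f(w)=\tau(w)$. A {\it $t$-splitting} of $w\in\Z_+^V$ is a pair $w_1,w_2\in\Z_+^V$ such that
\[
w_1+w_2=tw,\qquad -\one\le w_1-w_2\le\one,\qquad f(w_1)+f(w_2)=tf(w).
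\]

A nonzero vector of a rational subspace $L$ is {\it elementary} if its support is minimal among the nonzero vectors of $L$. We need the following theorem of Tutte \cite{T}: if every elementary vector of $L$ is a multiple of a $\{0,\pm1\}$-vector, then both $L$ and $L^\perp$ have a basis formed by the columns of a totally unimodular matrix.

\begin{lemma}\label{lem:split}
(1) If $P$ is box-TDI, then every $w\in\Z_+^V$ has a $t$-splitting for every odd $t\ge|V|$. \\
\indent (2) If every $w\in\Z_+^V$ has a $t$-splitting for some odd $t$, then $P$ is box-TDI.
\end{lemma}

\vspace{-2mm}
\noindent{\bf Proof.} To prove (1), let $F$ be the optimal face for $w$ and let $L=\lin(F)^\perp$. Then $w\in L$. By Theorem \ref{thm:cgr}, $L$ is the null space of a totally unimodular matrix. The polytope $\{p\in L:\lfloor w/2\rfloor\le p\le\lceil w/2\rceil\}$ contains $w/2$, so it contains an integral point $p$.

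Let $\sigma=2p-w$. This is a $\{0,\pm1\}$-vector in $L$ that is congruent to $w$ modulo $2$. Hence $w_1=(tw+\sigma)/2$ and $w_2=(tw-\sigma)/2$ belong to $\Z_+^V$.

Let $S_0$ be an optimal solution for $w$ and let $S$ be any solution. If $S$ is optimal for $w$, then $\chi^S-\chi^{S_0}\in\lin(F)$ and so $\sigma(S)=\sigma(S_0)$. If not, then
\[
|tw(S)-tw(S_0)|\ge t\ge|V|\ge|\sigma(S)-\sigma(S_0)|.
\]
In both cases $S_0$ is at least as good as $S$, for $w_1$ and for $w_2$. Thus $f(w_1)+f(w_2)=tw(S_0)=tf(w)$.

To prove (2), let $F$ be a face of $P$ and let $L=\lin(F)^\perp$. This space is spanned by the coefficient vectors of the constraints that are tight on $F$. Let $\xi$ be an elementary vector of $L$ whose entries are integers with greatest common divisor $1$. By Tutte's theorem and Theorem \ref{thm:cgr}, it suffices to show that $\xi$ is a $\{0,\pm1\}$-vector.

Let $Z$ be the set of all $v$ with $x_v=0$ throughout $F$. Since $\chi^{\{v\}}\in L$ for $v\in Z$, we may assume that $\xi$ vanishes on $Z$. We define a set $\mathcal N$ of nonnegative vectors as follows. For a hypergraph, $\mathcal N$ consists of the incidence vectors of the edges that are tight on $F$, together with $\chi^{\{v\}}$ for $v\in Z$. For a graph, $\mathcal N$ consists of the incidence vectors of the cliques that are tight on $F$.

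In both cases $\xi$ lies in the span of $\mathcal N$. (For a graph, note that if a clique $K$ is tight on $F$ then so is $K-Z$.) Hence, for a large integer $M$, the vector
\[
w=\xi+2M\sum_{c\in\mathcal N}c
\]
is a nonnegative combination of $\mathcal N$. So $w\in\Z_+^V$, and all points of $F$ are optimal for $w$.

Let $w_1,w_2$ be a $t$-splitting of $w$ with $t$ odd. Each $x\in F$ satisfies $w_1^Tx+w_2^Tx=tf(w)=f(w_1)+f(w_2)$, which forces $w_i^Tx=f(w_i)$ for $i=1,2$. Therefore $w_1,w_2\in L$.

Now $\sigma=w_1-w_2$ is a $\{0,\pm1\}$-vector in $L$ that is congruent to $tw$, and hence to $\xi$, modulo $2$. So $\sigma\ne\zero$ and its support lies in that of $\xi$. Since $\xi$ is elementary, $\sigma$ is a multiple of $\xi$, and thus $\xi=\pm\sigma$. \qed

\medskip
By Corollary \ref{cor:box} and Lemma \ref{lem:split}, one can prove that an ideal hypergraph is box-Mengerian by comparing minimum covers, without ever constructing a packing.

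\bigskip
\noindent{\bf Proof of Theorem \ref{thm:esp}.} We first consider a perfect graph $G$. Its clique system is TDI, so for every $w\in\Z_+^V$ there is a multiset $\Lambda$ of $f(w)$ cliques with $d_\Lambda\ge w$. By Theorem \ref{thm:cook}, $G$ is box-perfect if and only if $P$ is box-TDI.

Suppose $G$ is box-perfect. Let $\Lambda$ be a multiset of cliques and let $t\ge|V|$ be odd. By Lemma \ref{lem:split}(1), $d_\Lambda$ has a $t$-splitting $w_1,w_2$. Choose multisets $\Lambda_i$ of $f(w_i)$ cliques with $d_{\Lambda_i}\ge w_i$. Since $f(d_\Lambda)\le|\Lambda|$, they form an equitable subpartition of $t\Lambda$.

Conversely, suppose the condition in (1) holds. Given $w\in\Z_+^V$, choose a multiset $\Lambda$ of $f(w)$ cliques with $d_\Lambda\ge w$. Let $(\Lambda_1,\Lambda_2)$ be an equitable subpartition of $t\Lambda$ with $t$ odd. There are integral vectors $w_i$ with $\lfloor tw/2\rfloor\le w_i\le d_{\Lambda_i}$ and $w_1+w_2=tw$. They satisfy
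\[
tf(w)\le f(w_1)+f(w_2)\le|\Lambda_1|+|\Lambda_2|\le tf(w).
\]
So they form a $t$-splitting of $w$, and $G$ is box-perfect by Lemma \ref{lem:split}(2).

Next we consider an ideal hypergraph $H$. Suppose $H$ is box-Mengerian. Let $\Lambda$ be a multiset of edges and let $t\ge|V|$ be odd. Take a $t$-splitting $w_1,w_2$ of $d_\Lambda$, and multisets $\Lambda_i$ of $\tau(w_i)$ edges with $d_{\Lambda_i}\le w_i$. Since $\tau(d_\Lambda)\ge|\Lambda|$, they form an equitable subpartition of $t\Lambda$.

Conversely, suppose the condition in (2) holds, and let $w\in\Z_+^V$. Call a positive integer $r$ {\it admissible} if there is a multiset $\Lambda$ of $r\tau(w)$ edges with $d_\Lambda\le rw$. Since $H$ is ideal, admissible integers exist. We claim that

\noindent(1) \ some odd integer is admissible.

Let $r$ be even and admissible, with multiset $\Lambda$. Let $(\Lambda_1,\Lambda_2)$ be an equitable subpartition of $t\Lambda$ with $t$ odd, and say $|\Lambda_1|\ge|\Lambda_2|$. Then $d_{\Lambda_1}\le\frac{tr}2w$ and $|\Lambda_1|\ge\frac{tr}2\tau(w)$. So $tr/2$ is admissible, and it has one factor $2$ fewer than $r$. Repeating this step proves (1).

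Now let $r$ be odd and admissible, with multiset $\Lambda$. Let $(\Lambda_1,\Lambda_2)$ be an equitable subpartition of $t\Lambda$ with $t$ odd. There are integral vectors $w_i$ with $d_{\Lambda_i}\le w_i\le\lceil trw/2\rceil$ and $w_1+w_2=trw$. They satisfy
\[
tr\,\tau(w)\ge\tau(w_1)+\tau(w_2)\ge|\Lambda_1|+|\Lambda_2|\ge tr\,\tau(w).
\]
So they form a $tr$-splitting of $w$, and $tr$ is odd. By Lemma \ref{lem:split}(2), $P_H$ is box-TDI. Hence $H$ is box-Mengerian by Corollary \ref{cor:box}, which completes the proof. \qed

\end{document}
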